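# Simplicial volume and branched coverings

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

The volumes of cyclic branched coverings of a closed hyperbolic 3-manifold $M$ are well understood. If $M_k$ is the $k$-fold covering branched along a geodesic link $B$, then $M_k$ is hyperbolic, and $\operatorname{vol}(M_k)/k$ is the volume of a cone structure on $M$ with angle $2\pi/k$. For $k\ge2$ this structure deforms to the complete structure on $M-B$ [Ko], and by the Schläfli formula the volume increases along the way. Agol [Ag] bounded the volume of $M-B$ in terms of that of $M$ and the tube radius of a geodesic $B$.

In higher dimensions these tools are missing. Gromov and Thurston [GT] used the same coverings to produce negatively curved manifolds with no hyperbolic structure. The natural substitute for volume is the simplicial volume $\|\cdot\|$ of [G1]. Fujiwara and Manning [FM] bounded it from above for Dehn fillings of cusped manifolds. For branched coverings, comparison with Riemannian volume determines it up to a bounded factor.

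Sisto and Viaggi [SV] recently raised the problem of whether $\|M_k\|$ is a strictly increasing function of $k$. The problem matters most in odd dimensions, where the Euler characteristic does not distinguish the $M_k$. By group theoretic methods they showed that $M_k$ and $M_m$ are not homotopy equivalent when $\max(k,m)/\gcd(k,m)$ is large.

A *Gromov–Thurston pair* $(M,B)$ of dimension $n\geq 2$ consists of a closed oriented hyperbolic $n$-manifold $M$ and a totally geodesic submanifold $B=\partial W$. Here $W$ is a compact, orientable, embedded, totally geodesic hypersurface with no closed components. We allow $B$ to be disconnected. Cutting $M$ along $W$ and gluing $k$ copies cyclically gives the branched covering $M_k$, with $M_1=M$. We say that $B$ has a *collar of width* $R$ if its normal injectivity radius is at least $R$. Put
$$K_n=(n+1)!\binom{n+1}{3}.$$
Our main result is the following.

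**Theorem 5.2.** *Let $(M,B)$ be a Gromov–Thurston pair of dimension $n$ with a collar of width $R>7$, and put $\epsilon=4K_n/(\cosh(R-7)-1)$. Then there is a number $v$, with $\|M\|\le v\le e^\epsilon\|M\|$, such that*
$$(k-\epsilon)\,v\le\|M_k\|\le k\,v\qquad\text{for all }k\ge1 .$$
*In particular, if $\epsilon<1$ then $\|M_k\|$ is strictly increasing, and $\|M_{k+1}\|-\|M_k\|\ge(1-\epsilon)\|M\|$.*

This solves the problem, in all degrees, whenever the collar is wider than a constant depending only on the dimension. Width 17 suffices for $n=4$, and width 19 for $n=5$. Pairs with arbitrarily wide collars exist in every dimension $n\geq 4$, and they are the ones used to construct pinched metrics in [GT] and Einstein metrics in [FP]. For such pairs there is no map of nonzero degree from $M_k$ to $M_m$ when $k<m$; see Corollary 5.3.

With no assumption on the collar we still determine $\|M_k\|$ up to an additive constant.

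**Theorem 5.4.** *For every Gromov–Thurston pair there are constants $v>0$ and $C$ such that $kv-C\le\|M_k\|\le kv$ for all $k\geq 1$. In particular $\|M_k\|/k$ converges, and $\|M_m\|>\|M_k\|$ whenever $m-k>C/v$.*

We do not prove strict monotonicity for narrow collars. That case is discussed in section 6.

The proofs rest on a comparison of two areas. A geodesic triangle has area at most $\pi$, while a meridian disk of the collar in $M_k$ has area $2\pi k(\cosh R-1)$. Hence if the branch locus is moved to a random parallel position, a given simplex is unlikely to link it. The simplices which do not link it can be carried to any other covering $M_m$. The others must first be subdivided, and the main work is to do this at a controlled cost.

In section 2 we reduce the problem to the construction of a chain map. Section 3 contains the area estimate, and section 4 the subdivision. The theorems are proved in section 5. The random choice of position is borrowed from the deformation theorem of Federer and Fleming [FF], and Lemma 4.3 is a variant of Behrstock's inequality [Be]. As in [SV], all the $M_k$ are compared through the group $\pi_1(M-B)$.

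*Definitions and conventions.* Chains have real coefficients. We write $[x,y]$ for a geodesic segment and $(x|y)_z$ for the Gromov product. See [BH] for CAT($-1$) spaces. In such a space, the distance to a complete convex set is a convex function, and the nearest point projection to it is 1-Lipschitz. We also use the following standard facts.

(A) (Reshetnyak [Re].) For each closed geodesic polygon in a CAT($-1$) space there is a convex polygon in $\mathbb H^2$, possibly degenerate, with a 1-Lipschitz map to the space which takes its sides isometrically to the given sides.

(B) The area of a hyperbolic triangle is at most $\pi$, and at most the length of any side. Every point of the filled triangle is within distance 1 of at least two sides. (Push the vertices to infinity away from the point. For an ideal triangle the constant is $\log(1+\sqrt2)$.)

(C) In a CAT($-1$) space, each side of a triangle is within distance 1 of the union of the other two, and some point is within distance 1 of all three sides. Also $(x|y)_z\le d(z,[x,y])\le(x|y)_z+1$.

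The path metric on $M_k$ pulled back from $M$ is called the *cone metric*. It is locally CAT($-1$) [G2, §4.4], so $M_k$ is aspherical.

## §2. Chains on branched coverings

Let $G=\pi_1(M-B)$, and let $Y$ be the universal covering of $M-B$. Let $X_m$ be the universal covering of $M_m$. A component of the preimage of $B$ in $X_m$ is called a *core*. The map $X_m\to X_1=\mathbb H^n$ takes each core homeomorphically onto a core.

The complement $X_m^*$ of the cores is a regular covering of $M-B$, so $X_m^*=Y/N_m$ for a normal subgroup $N_m$ of $G$. The group $Q_m=G/N_m$ consists of all lifts to $X_m$ of deck transformations of $M_m\to M$. It contains $\pi_1M_m$ with index $m$. It acts on $X_m$ with finite stabilizers, and freely on $X_m^*$.

Let $C$ be a component of the preimage in $Y$ of a punctured tubular neighborhood of $B$. For each $m$ it covers a punctured neighborhood of a core of $X_m$, and these cores are identified with each other through $X_1$. Adjoin to $Y$ one copy of this core for each $C$. This gives a $G$-set $\hat X$ and equivariant maps $\pi_m:\hat X\to X_m$, compatible with the maps $X_m\to X_1$.

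For a $Q$-set $Z$, let $C_p(Z)$ be the vector space with basis $Z^{p+1}$, with the usual boundary operator and the $\ell^1$-norm $|\cdot|$. Basis elements are called *simplices*. Denote by $C_*(Z)_Q$ the coinvariants, with the quotient norm.

If $Z$ is nonempty and has finite stabilizers, then $C_*(Z)$ is a projective resolution of $\mathbb R$, so $C_*(Z)_Q$ computes $H_*(Q)$. The seminorm induced on $H_*(Q)$ does not depend on $Z$. Indeed, an orbit map and averaging over stabilizers give norm nonincreasing chain maps in both directions between $C_*(Q)$ and $C_*(Z)$. For a closed oriented aspherical manifold, the seminorm of the fundamental class is the simplicial volume [G1].

**Lemma 2.1.** *Let $a_m\in H_n(Q_m)$ be the image of $\frac1m[M_m]$. Then $\|a_m\|=\|M_m\|/m$, and $H_n(Q_m)\to H_n(Q_1)$ is an isomorphism taking $a_m$ to $a_1$.*

*Proof.* The deck group preserves orientation, so $H_n(Q_m)$ is spanned by $a_m$, and the transfer of $a_m$ is $[M_m]$. The inclusion has norm at most 1 and the transfer has norm at most $m$, which gives the first statement. The second holds because $M_m\to M$ has degree $m$. ∎

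**Lemma 2.2.** *Let $V\subset X_k^*$ be a $Q_k$-orbit. Let $\Phi:C_*(V)\to C_*(\hat X)_{N_k}$ be a $Q_k$-equivariant chain map with $\pi_k\Phi(x)=x$ for $x\in V$. If $z\in C_n(V)_{Q_k}$ represents $a_k$, then $\|M_m\|/m\le|\Phi z|$ for every $m$.*

*Proof.* The chain $\Phi z$ is a cycle of $C_*(\hat X)_G$. The map $\pi_k\Phi$ is an augmentation preserving map of resolutions, so $\pi_k\Phi z$ represents $a_k$. Hence $\pi_1\Phi z$ represents $a_1$. By Lemma 2.1, $\pi_m\Phi z$ represents $a_m$. Its norm is at most $|\Phi z|$. ∎

## §3. Area estimation for triangles in meridian disks

Fix $k$, and write $X,X^*,Q,N$ for $X_k,X_k^*,Q_k,N_k$. The hypersurface $W$ gives a parallel framing of the normal bundle of $B$. So a tubular neighborhood of the branch locus in $M_k$ is the product of $B$ and a disk, with angular coordinate $\varphi\in\mathbb R/2\pi k\mathbb Z$. The deck group acts on it by $\varphi\mapsto\varphi+2\pi$.

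A length metric on $M_k$ is *admissible of width* $R$ if it satisfies the following conditions.

1. It is locally CAT($-1$) and invariant under the deck group, and the branch locus is locally convex.
2. The open $R$-neighborhood of the branch locus is such a product. After a change of radial coordinate, the metric on it has the form
$$f(r)^2g_B+dr^2+s(r)^2d\varphi^2,\qquad 0\le r<R, \tag{3-1}$$
where $f,s$ are smooth and $g_B$ is the hyperbolic metric of $B$.

If $B$ has a collar of width $R$ then the cone metric is admissible, with $f=\cosh$ and $s=\sinh$.

In this section and the next, fix an admissible metric of width $R>7$. Then $X$ is a proper CAT($-1$) space and its cores are convex. Let $D$ be the open disk of radius $R$ with metric $dr^2+s(r)^2d\varphi^2$, and let $D(r)$ be its closed subdisk of radius $r$. For each core $b$ consider the convex sets
$$I_b=b\times D(R-6)\ \subset\ T_b=b\times D(R-2)\ \subset\ U_b=b\times D .$$
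The $U_b$ are disjoint, so $d_{bc}=d(T_b,T_c)\ge4$ for $b\ne c$. The projection $U_b\to D$ is 1-Lipschitz. Therefore each slice $\{y\}\times D$ is isometrically embedded, and $D$ is CAT($-1$).

Let $P_b:X\to D$ be the nearest point projection to $I_b$, followed by the projection to $D$. Choose a point $w_b\in D(R-7)$ other than the center. Put $L_b=b\times\{w_b\}$, and let $S_b$ be the circle of directions at $w_b$. Define a continuous map
$$\theta_b:X-L_b\to S_b$$
by letting $\theta_b(x)$ be the initial direction of $[w_b,P_b(x)]$. It induces an isomorphism $\pi_1(U_b-L_b)\to\pi_1S_b$. We write $|\alpha-\beta|$ for the distance in $S_b$, and put $\eta=1/8$.

**Lemma 3.1.** *If $[x,y]$ has distance $d>0$ from a closed convex set, then the projections $x',y'$ of $x,y$ to this set satisfy $d(x',y')\le2/\sinh d$.*

*Proof.* Assume $\ell=d(x',y')>0$. The quadrilateral $xx'y'y$ has angles at least $\pi/2$ at $x'$ and $y'$. So the convex quadrilateral given by (A) has a base of length $\ell$, both base angles at least $\pi/2$, and a top side at distance at least $d$ from the base.

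Erect perpendicular rays at the two ends of the base, on the side of the quadrilateral. The geodesic joining their ideal endpoints crosses the perpendicular bisector of the base at a height $h$ with $\sinh h\,\sinh(\ell/2)=1$. The endpoints of the top side lie on opposite sides of the strip between the rays, and below this geodesic. Hence the top side crosses the bisector at height at most $h$. Thus $d\le h$, and the result follows. ∎

**Lemma 3.2.** *If a geodesic segment $J$ is disjoint from $T_b$, then $\theta_b(J)$ has diameter at most $\eta\,e^{-d(J,T_b)}$. In particular, $\theta_b(T_c)$ has diameter at most $\eta\,e^{-d_{bc}}$ for $c\neq b$.*

*Proof.* Put $d=d(J,T_b)$, and let $x,y\in J$. By Lemma 3.1, $P_b(x)$ and $P_b(y)$ are at distance $\ell\le2/\sinh(d+4)$. Both have distance at least 1 from $w_b$. The Euclidean comparison angle $\vartheta$ at $w_b$ therefore satisfies $\sin(\vartheta/2)\le\ell/2$. Hence
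$$|\theta_b(x)-\theta_b(y)|\le\vartheta\le\frac{\pi\ell}{2}\le\frac{\pi e^{-d}}{\sinh4}<\eta\,e^{-d}.$$
The last statement follows because $T_c$ is convex. ∎

Let $x,y,z$ be points outside all the $T_b$. Denote by $E_b(x,y,z)$ the set of choices of $w_b$ for which $\theta_b(x),\theta_b(y),\theta_b(z)$ do not lie in an open semicircle.

**Proposition 3.3.** $\ \sum_b\operatorname{Area}E_b(x,y,z)\le7\pi$.

*Proof.* Write $E_b=E_b(x,y,z)$. Apply (A) to the triangle in $D$ with vertices $P_b(x),P_b(y),P_b(z)$, to get a map $u:\Delta\to D$. Suppose $w_b\notin u(\Delta)$. Then the direction from $w_b$ lifts to a real valued function on $\Delta$. Along each side this function varies by less than $\pi$, because a geodesic with two points seen in opposite directions from $w_b$ passes through $w_b$. So $w_b\notin E_b$. This shows that $E_b\subset u(\Delta)$, and by (B),
$$\operatorname{Area}E_b\le\min\{\pi,\ d(P_b(x),P_b(y))\}. \tag{3-2}$$

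Choose a point $o$ within distance 1 of all sides of the triangle $xyz$. If $T_b$ misses $[o,x]$, $[o,y]$ and $[o,z]$, then $E_b$ is empty by Lemma 3.2. Let $T_1,T_2,\dots$ be the tubes $T_b$ meeting $[o,z]$, in order from $o$, and choose $p_j\in T_j\cap[o,z]$. Then $d(o,p_j)\ge4(j-1)$.

Let $j\ge3$, and let $o'$ be the point of $T_j$ nearest to $o$. The point $p_{j-1}$ has distance at least 4 from $T_j$, which contains $[o',p_j]$. So by (C) it is within distance 1 of $[o,o']$. Hence
$$d(o,T_j)\ge\big(4(j-2)-1\big)+3=4j-6 .$$
For $p\in[o,x]$ we have $(p|p_j)_o\le(x|z)_o\le1$, so $[p,p_j]$ passes within distance 2 of $o$. The distance to $T_j$ is convex along this segment and vanishes at $p_j$. Therefore $d(p,T_j)\ge4j-8$. The same holds for $p\in[o,y]$.

Both $[o,x]$ and $[o,y]$ thus have distance at least $4j-4$ from the inner tube $I_b$ of $T_j$. By Lemma 3.1 and (3-2), the tubes meeting $[o,z]$ contribute at most
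$$2\pi+\sum_{j\ge3}\frac4{\sinh(4j-4)}<2\pi+0.01$$
to the sum. The same bound holds for $[o,x]$ and $[o,y]$. ∎

## §4. Lifting and subdividing simplices

Fix a point $w_b$ for every core $b$, and put $X^\circ=X-\bigcup L_b$. Fix also homeomorphisms of $D(R-6)$, equal to the identity on the boundary, which take $w_b$ to the center. Applying them to the disk factors of the $I_b$ gives a homeomorphism $X^\circ\to X^*$. Through it we regard $Y$ as the universal covering of $X^\circ$, with deck group $N$.

Let $x,y\in X^\circ$. A *detour* from $x$ to $y$ is a path obtained from $[x,y]$ by replacing each nonempty segment $[x,y]\cap T_b$ with a path in $T_b-L_b$ having the same endpoints.

**Lemma 4.1.** *Let $\lambda$ be a loop made of three detours. If $\theta_b\circ\lambda$ has degree zero for every $b$, then $\lambda$ is null-homotopic in $X^\circ$.*

*Proof.* Let $u:\Delta\to X$ be given by (A) for the underlying geodesic triangle. There is a homotopy from the triangle to $\lambda$ which moves each replaced segment within its tube and fixes the rest. Together with $u$ it gives a map $F$ of a disk into $X$ with boundary $\lambda$. (If $\Delta$ is degenerate, first collapse a disk onto it.)

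We claim that $F^{-1}(T_b)$ lies in a single component of $F^{-1}(U_b)$. By following the tracks of the homotopy, it suffices to join two points of $u^{-1}(T_b)$. By (B) they are within distance 1 of a common side of $\Delta$. Go from the first point to that side, then along the side, then to the second point. By convexity, the image of this path stays within distance 1 of $T_b$. This proves the claim.

The sets $F^{-1}(L_b)$ are compact and miss the boundary of the disk, and only finitely many are nonempty. By the claim, each nonempty one lies in the interior of a compact connected subsurface $\Sigma_b$ of the open disk with $F(\Sigma_b)\subset U_b$. These subsurfaces are disjoint.

Let $\gamma_b$ be the outer boundary curve of $\Sigma_b$. The annulus between $\gamma_b$ and the boundary of the disk misses $F^{-1}(L_b)$, so $\theta_b$ has degree zero on $F(\gamma_b)$. Hence $F(\gamma_b)$ is null-homotopic in $U_b-L_b$. Redefining $F$ inside the outermost curves $\gamma_b$ gives a null-homotopy of $\lambda$ in $X^\circ$. ∎

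For $b\ne c$ there is a unique shortest segment from $T_b$ to $T_c$. It exists by Lemma 3.1 and properness, and two of them would span a flat quadrilateral. Denote by $\theta_c(b)$ the value of $\theta_c$ at its endpoint in $T_b$.

We will use two kinds of *marked points*.

* An *ordinary point* $u$ consists of a position $x\in X^\circ$ and angles $\alpha_c(u)\in S_c$, one for each core $c$, such that $|\alpha_c(u)-\theta_c(x)|\le3\eta$.
* A *point $u$ of type $b$* consists of a position $y\in b$ and angles $\alpha_c(u)\in S_c$, one for each core $c\ne b$, such that
$$|\alpha_c(u)-\theta_c(b)|\le2\eta\,e^{-d_{bc}}. \tag{4-1}$$

Fix a $Q$-orbit $V$ outside all the $T_b$. We regard $x\in V$ as an ordinary point, with $\alpha_c(x)=\theta_c(x)$.

A simplex of marked points is *$b$-good* if the angles $\alpha_b$ of its vertices lie in an open semicircle. Vertices of type $b$ have no such angle and are ignored. Otherwise the simplex is *$b$-bad*. It is *good* if it is $b$-good for all $b$. The good simplices span a chain complex.

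**Lemma 4.2.** *There is a canonical chain map $\Lambda$ from this complex to $C_*(\hat X)_N$. It takes simplices to simplices, and takes $x\in V$ to the class of its lifts.*

*Proof.* First let $(u,u')$ be a good pair of ordinary points, with positions $x,x'$. Let $\delta_b(u,u')$ be the sum of the signed lengths of the three short arcs
$$\theta_b(x)\to\alpha_b(u)\to\alpha_b(u')\to\theta_b(x').$$
We claim that there is a detour from $x$ to $x'$, unique up to homotopy in $X^\circ$, along which the net change of each $\theta_b$ is $\delta_b(u,u')$.

Suppose $[x,x']$ misses $T_b$. By Lemma 3.2, the four directions above and all values of $\theta_b$ on any detour are within $4\eta$ of $\theta_b(x)$. So the condition for $b$ holds automatically. Suppose instead that $[x,x']$ meets $T_b$. Inserting a loop in $T_b-L_b$ alters the net change of $\theta_b$ by an arbitrary multiple of $2\pi$, and this multiple determines the class of the loop. By Lemma 3.2 it does not alter the net change of any other $\theta_c$. The claim follows.

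For a good triple of ordinary points, $\delta_b(u,u')+\delta_b(u',u'')=\delta_b(u,u'')$. By Lemma 4.1 the three detours form a null-homotopic loop. Therefore the vertices and edges of a good simplex of ordinary points lift to $Y$, uniquely up to $N$. These lifts are compatible with passing to faces.

Now let $\sigma$ be any good simplex. For each type $b$ occurring in $\sigma$, choose $\beta_b\in S_b$ which lies in an open semicircle together with the angles $\alpha_b$ of $\sigma$. Let $w_b'$ be a point very close to $w_b$ in the direction $\beta_b$. Replace each vertex of type $b$, with position $y$, by the marked point with position $(y,w_b')$, with $\alpha_b=\beta_b$, and with the other angles unchanged. This is an ordinary point by (4-1) and Lemma 3.2.

The new simplex is good, so it lifts to $Y$. The lift of $(y,w'_b)$ lies in a component $C$ of the preimage of $U_b-L_b$. Replace it by the point $y$ of the core adjoined to $C$. This defines $\Lambda\sigma$.

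It remains to check independence of the choices. The allowed values of $\beta_b$ form a connected set. For two sufficiently close choices, the simplex containing both sets of replacements is still good. The detour between two replacements of the same vertex lies in $T_b-L_b$, so their lifts lie in the same $C$. Thus $\Lambda\sigma$ is locally constant in the choices, hence constant. A choice allowed for $\sigma$ is allowed for its faces, so $\Lambda$ is a chain map. ∎

Let $\mathcal V$ be the set consisting of $V$ and the points of all types $b$. We will remove $b$-bad simplices by coning them from points of type $b$. The next lemma allows us to do this without creating bad simplices at other cores.

**Lemma 4.3.** *Let $\sigma$ be a $b$-bad simplex of $\mathcal V$, and let $c\ne b$. Then $\sigma$ has a vertex $u$, not of type $b$ or $c$, which satisfies* (4-1).

*Proof.* Since $\sigma$ is $b$-bad, it has a vertex $u$, not of type $b$, with $|\alpha_b(u)-\theta_b(c)|\ge\pi/2$. This inequality shows that $u$ is not of type $c$ either.

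If $u\in V$, let $J=[p,p']$ be the shortest segment from $u$ to $T_c$. If $u$ has type $a$, let it be the shortest segment from $T_a$ to $T_c$. In both cases
$$|\theta_b(p)-\alpha_b(u)|\le3\eta,\qquad|\theta_b(p')-\theta_b(c)|\le\eta .$$
Thus $|\theta_b(p)-\theta_b(p')|\ge\pi/2-4\eta>\eta$. By Lemma 3.2, $J$ meets $T_b$.

The segment $J$ extends to the shortest segment from $p$ to $I_c$, so $\theta_c$ is constant on $J$. Hence $\theta_c(p)\in\theta_c(T_b)$, and
$$|\theta_c(p)-\theta_c(b)|\le\eta\,e^{-d_{bc}}.$$
If $u\in V$ then $\alpha_c(u)=\theta_c(p)$, and we are done. If $u$ has type $a$, then $\theta_c(p)=\theta_c(a)$. Since $J$ meets $T_b$, we have $d_{ac}\ge d_{ab}+d_{bc}\ge4+d_{bc}$. Therefore
$$|\alpha_c(u)-\theta_c(b)|\le2\eta\,e^{-4-d_{bc}}+\eta\,e^{-d_{bc}}<2\eta\,e^{-d_{bc}}. \qquad ∎$$

For a simplex $\sigma$ of $V$, let $\nu(\sigma)$ be the number of cores $b$ for which $\sigma$ is $b$-bad. It is finite, because by Lemma 3.2 each such $T_b$ meets a geodesic edge of $\sigma$.

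**Proposition 4.4.** *A linear order on the set of cores determines a chain map $S:C_*(V)\to C_*(\mathcal V)$, equal to the inclusion in degree zero, such that for each $p$-simplex $\sigma$ the chain $S\sigma$ consists of good simplices and*
$$|S\sigma|\le\big((p+1)!\big)^{\nu(\sigma)}.$$

*Proof.* For a $b$-bad simplex $\sigma$ of $\mathcal V$, define a point $q_b(\sigma)$ of type $b$ as follows. Its position is the point of $b$ nearest to the position of the first vertex of $\sigma$. For each $c\ne b$, its angle $\alpha_c$ is that of the first vertex of $\sigma$ satisfying the conclusion of Lemma 4.3.

Define $S_b:C_*(\mathcal V)\to C_*(\mathcal V)$ by induction on dimension:
$$S_b\sigma=\begin{cases}\sigma&\text{if $\sigma$ is $b$-good,}\\ q_b(\sigma)*S_b(\partial\sigma)&\text{if $\sigma$ is $b$-bad.}\end{cases}$$
Here $q*{}$ inserts $q$ as the first vertex. Vertices are $b$-good, and so are faces of $b$-good simplices. It follows by induction that $S_b$ is a chain map, of norm at most $(p+1)!$ in degree $p$.

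Each simplex of $S_b\sigma$ is the join of some points of type $b$ with a $b$-good face of $\sigma$, so it is $b$-good. For $c\ne b$, all its angles $\alpha_c$ occur among those of $\sigma$. So it is $c$-good whenever $\sigma$ is.

For a simplex $\sigma$ of $V$, define $S\sigma$ by applying $S_b$, in the given order, for the $\nu(\sigma)$ cores at which $\sigma$ is bad. The result consists of good simplices and satisfies the stated bound. It is unchanged if finitely many other $S_c$ are inserted, since each of them acts only on $c$-good simplices. Thus the same composition computes $S$ on $\sigma$ and on all its faces, and $S$ is a chain map. ∎

## §5. Simplicial volume of Gromov–Thurston manifolds

We now average over the choices made in section 4.

**Theorem 5.1.** *Suppose $M_k$ has an admissible metric of width $R>7$, and put $A=\operatorname{Area}D(R-7)$. Then for every $m\ge1$,*
$$\frac{\|M_m\|}{m}\le\exp\Big(\frac{8\pi K_n}{A}\Big)\,\frac{\|M_k\|}{k}.$$

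*Proof.* Let $z=\sum z_i\sigma_i\in C_n(V)_Q$ represent $a_k$, where the $\sigma_i$ lie in distinct $Q$-orbits. Let $E_{i,b}$ be the set of $w_b$ for which $\sigma_i$ is $b$-bad. Only finitely many of these sets are nonempty. By Carathéodory's theorem, a $b$-bad simplex has a $b$-bad 2-face. So Proposition 3.3 gives
$$\sum_b\operatorname{Area}E_{i,b}\le7\pi\binom{n+1}3 .$$

Choose a finite set $\Omega\subset D(R-7)$, missing the center and invariant under $\mathbb Z/k$, such that
$$p_{i,b}:=\frac{\#(\Omega\cap E_{i,b})}{\#\Omega}\le\frac87\cdot\frac{\operatorname{Area}E_{i,b}}A\qquad\text{for all }i,b.$$
By the law of large numbers, one can take the union of the orbits of sufficiently many random points. For each $w\in\Omega$ fix a homeomorphism of $D(R-6)$ as in section 4. Since $\mathbb Z/k$ acts freely on $\Omega$, this can be done equivariantly.

For each core $b$ choose $w_b\in\Omega$ and $t_b\in[0,1]$, all independently and uniformly. Denote the whole choice by $\omega$. Almost surely the $t_b$ are distinct, and so they order the cores. Lemma 4.2 and Proposition 4.4 then give a chain map
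$$\Phi_\omega=\Lambda S:C_*(V)\to C_*(\hat X)_N .$$
The group $Q$ acts on the space of choices, permuting the cores and rotating $\Omega$ through $Q\to\mathbb Z/k$. This action preserves the measure. All the constructions are natural, so $\Phi_{g\omega}(g\sigma)=g\,\Phi_\omega(\sigma)$.

Fix a simplex $\sigma$ of $V$. The positions of the vertices of $S\sigma$ come from iterated projections to distinct cores whose tubes meet the edges of $\sigma$. So they lie in a finite set independent of $\omega$. All geodesics used to compute $\Lambda S\sigma$ therefore lie in a fixed ball. It follows that $\Phi_\omega\sigma$ depends only on the $w_b$, and the order of the $t_b$, for the finitely many tubes meeting this ball.

Thus $\Phi_\omega\sigma$ takes finitely many values, and its expectation $\Phi\sigma$ is a finite chain. The map $\Phi$ is a $Q$-equivariant chain map with $\pi_k\Phi(x)=x$ for $x\in V$.

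For fixed $i$, the events that $\sigma_i$ is $b$-bad are independent, with probabilities $p_{i,b}$. By Proposition 4.4,
$$|\Phi\sigma_i|\le\prod_b\big(1+(n+1)!\,p_{i,b}\big)\le\exp\Big((n+1)!\sum_bp_{i,b}\Big)\le\exp\Big(\frac{8\pi K_n}A\Big).$$
Lemma 2.2 now gives $\|M_m\|/m\le\exp(8\pi K_n/A)\,|z|$. Take the infimum over $z$ and use Lemma 2.1. ∎

**Theorem 5.2.** *Let $(M,B)$ be a Gromov–Thurston pair of dimension $n$ with a collar of width $R>7$, and put $\epsilon=4K_n/(\cosh(R-7)-1)$. Then there is a number $v$, with $\|M\|\le v\le e^\epsilon\|M\|$, such that*
$$(k-\epsilon)\,v\le\|M_k\|\le k\,v\qquad\text{for all }k\ge1 .$$
*In particular, if $\epsilon<1$ then $\|M_k\|$ is strictly increasing, and $\|M_{k+1}\|-\|M_k\|\ge(1-\epsilon)\|M\|$.*

*Proof.* Put $v=\sup_m\|M_m\|/m$. For the cone metric on $M_k$ we have $A=2\pi k(\cosh(R-7)-1)$. So Theorem 5.1 gives
$$v\le e^{\epsilon/k}\,\|M_k\|/k .$$
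The case $k=1$ is the upper bound on $v$. In general $\|M_k\|\ge kv\,e^{-\epsilon/k}\ge(k-\epsilon)v$. Hence $\|M_{k+1}\|-\|M_k\|\ge(1-\epsilon)v$. Finally $v\ge\|M\|>0$, since $M$ is hyperbolic. ∎

**Corollary 5.3.** *If $\epsilon<1$, then every map $M_k\to M_m$ has degree at most $k/(m-\epsilon)$ in absolute value. In particular the degree is zero when $k<m$, and no two of the $M_k$ are homotopy equivalent.*

*Proof.* A map of degree $d$ satisfies $|d|\,\|M_m\|\le\|M_k\|$. ∎

When the collar is narrow, the cone metric is not wide enough for Theorem 5.1. For large $k$ we replace it by a warped metric of the kind used in [GT] and [Bl].

**Theorem 5.4.** *For every Gromov–Thurston pair there are constants $v>0$ and $C$ such that $kv-C\le\|M_k\|\le kv$ for all $k\geq1$. In particular $\|M_k\|/k$ converges, and $\|M_m\|>\|M_k\|$ whenever $m-k>C/v$.*

*Proof.* The eigenvalues of the curvature operator of (3-1) are among
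$$-\frac{f''}f,\qquad-\frac{s''}s,\qquad-\frac{f's'}{fs},\qquad-\frac{1+f'^2}{f^2}. \tag{5-1}$$
Suppose $B$ has a collar of width $2r_0$. Take $r_1$ sufficiently negative. Then there are smooth positive functions $f,s$ on $(-\infty,2r_0)$, with positive first and second derivatives, such that
$$f=s=e^r\ \text{ for } r\le r_1,\qquad f=\cosh r,\ \ s=\sinh r\ \text{ for } r\ge r_0 .$$
Indeed, for each function the slope of the chord over $[r_1,r_0]$ lies strictly between the two prescribed end slopes. The four quantities (5-1) are at most $-\kappa^2$ for some $\kappa\in(0,1)$.

Let $\chi$ be a smooth function equal to 1 for $r\le r_1-1$ and to 0 for $r\ge r_1$. For large $k$ and $-\log2k\le r<2r_0$, put
$$f_k=f+\frac{\chi\,e^{-r}}{4k^2},\qquad s_k=s-\frac{\chi\,e^{-r}}{4k^2}.$$
For $r\le r_1-1$ these equal $\frac1k\cosh t$ and $\frac1k\sinh t$, where $t=r+\log2k$. There the quantities (5-1) are at most $-1$. Since $\varphi$ has period $2\pi k$, the metric closes up smoothly at $t=0$, and the branch locus is totally geodesic. On $[r_1-1,r_1]$ the functions $f_k,s_k$ converge smoothly to $e^r$.

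Use these functions in the collar, and the hyperbolic metric outside it. For large $k$ this gives an invariant metric on $M_k$ of curvature at most $-\kappa^2$. After multiplying lengths by $\kappa$, it is admissible of width $R=\kappa(2r_0+\log2k)$, and
$$\operatorname{Area}D(R-7)=2\pi k\kappa^2\int_{-\log2k}^{2r_0-7/\kappa}s_k\,dr\ \ge\ ck$$
for a constant $c>0$ and all large $k$.

By Theorem 5.1, $v=\sup_m\|M_m\|/m$ is finite, and for large $k$,
$$\|M_k\|\ge kv\exp\Big(-\frac{8\pi K_n}{ck}\Big)\ge kv-\frac{8\pi K_nv}{c}.$$
Enlarging the constant takes care of the remaining $k$. ∎

## §6. Narrow collars and the error term

The error term in Theorems 5.2 and 5.4 cannot be omitted in general. When $n=2$, the set $B$ is finite, and the Riemann–Hurwitz formula gives $\|M_k\|=kv-2\,\#B$ with $v=2(|\chi(M)|+\#B)$. In this case the order $1/k$ in the convergence of $\|M_k\|/k$ is exact.

For a narrow collar, the constant $C$ of Theorem 5.4 may exceed $v$, so the theorem does not compare consecutive degrees. When the pair has a reflection symmetry, an elementary folding argument gives the weak inequality.

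**Proposition 6.1.** *Suppose $M$ is the double of a compact hyperbolic manifold $H$ with totally geodesic boundary, and $W\subset\partial H$. Then $\|M_k\|$ is nondecreasing, and there is a bound on the number of $k$ at which it takes any given value.*

*Proof.* The manifold $M_k$ is a cyclic chain of $2k$ copies of $H$, glued alternately along $W$ and along the closure of $\partial H-W$. Folding three consecutive copies onto one gives a map $M_{k+1}\to M_k$ of degree one. This proves the first statement. The second follows from Theorem 5.4. ∎

What remains of the problem of [SV] is the following.

**Problem 6.2.** *Is $\|M_k\|$ strictly increasing for pairs of dimension $n\ge4$ with arbitrarily narrow collars?*

A positive answer to the next problem would settle this for all large $k$.

**Problem 6.3.** *Does the bounded sequence $kv-\|M_k\|$ converge?*
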